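\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Var}{Var}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cube}[1]{\{0,1\}^{#1}}

\title{Dispersers and a short proof of the\\ effective variant of Muchnik's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An.~Muchnik showed that for any words $A$ and $B$ there is a hash value $X$ of $A$, about $K(A|B)$ bits long, that is simple given $A$ and determines $A$ given $B$. He asked whether the hash values can be computed in polynomial time. Musatov used extractors to show that they can, with error terms $O(\log^{2+\eps}n)$ for words of length $n$. Later authors reached $O(\log n)$ with the disperser of Ta-Shma, Umans and Zuckerman. In these proofs most of the work lies inside the cited extractor or disperser.

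We give a short self-contained proof with error terms $O(\log n)$. The disperser is built by one induction on $n$ from two elementary lemmas. The first, due to Guruswami, Umans and Vadhan, counts the roots of a polynomial. The second bounds a variance. The same argument proves the theorem for polynomial-space complexity.
\end{abstract}

\section{Introduction}

We first describe the notions involved and state the results. The formal definition of a disperser is in Section~\ref{sec:def}.

\subsection{The notion of a disperser}

Suppose that each $n$-bit word has a short list of $k$-bit hash values. The lists form a \emph{disperser} if any collection of more than $2^k$ words has at least half of all possible hash values on its lists. Random lists have this property. The difficulty is to produce such lists in polynomial time. An \emph{extractor} meets a stronger demand: a random hash value of a random word in the collection is almost uniformly distributed. The position of a hash value in its list is called the \emph{seed}.

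\subsection{The notion of Kolmogorov complexity}

Fix a universal machine. We write $K(A|B)$ for the least length of a program that outputs $A$ on input $B$, and $C^{t,s}(A|B)$ for the same quantity over programs running in time $t$ and space $s$. Besides universality, we use only that fewer than $2^{i+1}$ words $x$ have $K(x|B)\le i$, and that these words can be enumerated given $B$ and $i$.

\subsection{Conditional coding and Muchnik's theorem}

A sender holds $A$ and a receiver holds $B$. Any message that lets the receiver recover $A$ needs about $K(A|B)$ bits. Muchnik found that this many suffice even when the sender does not see $B$, provided that both parties get logarithmic advice.

\begin{theorem}[\cite{muchnik}]\label{th:muchnik}
Let $n\ge2$, and let $A,B$ be words with $|A|\le n$. Some word $X$ with $|X|\le K(A|B)$ satisfies $K(X|A)=O(\log n)$ and $K(A|B,X)=O(\log n)$.
\end{theorem}

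Our subject is the effective variant, in which the sender runs in polynomial time.

\begin{theorem}\label{th:main}
There is a polynomial-time algorithm that maps each word $A$ to a list of words with the following property. If $n\ge2$ and $|A|\le n$, then for every $B$ the list contains a word $X$ such that
\[
|X|\le K(A|B)\qquad\text{and}\qquad K(A|B,X)=O(\log n).
\]
In particular, $C^{\poly(n),\infty}(X|A)=O(\log n)$, and Theorem~\ref{th:muchnik} follows.
\end{theorem}

The main result of Musatov~\cite{musatov} gives these bounds with $O(\log^{2+\eps}n)$ in place of $O(\log n)$; see also~\cite{mrs}. It rests on the extractors of Reingold, Shaltiel and Wigderson~\cite{rsw}. Logarithmic precision is due to Bauwens, Makhlin, Vereshchagin and Zimand~\cite{bmvz}. Teutsch~\cite{teutsch} reduced the receiver's advice to $O(1)$, and Zimand~\cite{zimand} shortened that argument. Bauwens and Zimand~\cite{bz} gave a randomized version with precision $O(\log^2n)$.

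The proofs in~\cite{bmvz,teutsch,zimand} all quote the disperser of Ta-Shma, Umans and Zuckerman~\cite{tuz}. That disperser is assembled from a lossless condenser and several earlier extractors. Behind them are the designs, list-decodable codes and next-bit predictors of Trevisan's method~\cite{trevisan,rrv}. We replace this whole chain by Section~\ref{sec:explicit}. Apart from textbook facts, the only result we quote is that irreducible polynomials can be found efficiently.

\begin{proof}[Idea of the proof]
Regard a word as a curve in $\F^m$, where the field $\F$ has about $2^{n^{2/3}}$ elements. Choose a point on the curve, choose a line through that point, and output the name of the line. This is an extractor that loses only $O(\log n)$ bits. Its seed has $O(n^{2/3})$ bits, so we cannot try all seeds. Instead we take them from a disperser with outputs of that length. Curves over a small field shorten the \emph{input} of such a disperser to $O(n^{2/3})$ bits too, so it is available by induction.
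\end{proof}

The ingredients have the following sources. Lemma~\ref{lem:curves} and its proof are those of Guruswami, Umans and Vadhan~\cite{guv}. Lemma~\ref{lem:lines} is a case of extraction by small-bias spaces~\cite{gw,ds}, with the powering construction of~\cite{aghp}. Trying every prefix of the input goes back to Nisan and Ta-Shma~\cite{nt}, and seeding an extractor by a disperser in this way is the plan of~\cite{tuz}. Long seeds over a large field, drawn from the source itself, appear in~\cite{dkss}. The passage from dispersers to complexity follows~\cite{muchnik,musatov,bmvz}.

What we add is the observation that a seed as long as $n^{2/3}$ is affordable, because the disperser under construction can supply it recursively. At that seed length the two lemmas already give an extractor with logarithmic loss.

The proof also yields the space-bounded theorem. It is stated with precision $O(\log^3n)$ in~\cite[Theorem~1.2]{musatov}. Logarithmic precision, with a polynomial-space sender, was obtained in~\cite{musatov2}.

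\begin{theorem}\label{th:space}
For every polynomial $p$ there is a polynomial $r$ with the following property. If $n\ge2$, $|A|,|B|\le n$ and $C^{\infty,p(n)}(A|B)\le k$, then some word $X$ with $|X|\le k$ satisfies $C^{r(n),r(n)}(X|A)=O(\log n)$ and $C^{\infty,r(n)}(A|B,X)=O(\log n)$.
\end{theorem}

\subsection{Organization of the text}

Section~\ref{sec:def} contains the definitions. Section~\ref{sec:random} recalls the probabilistic construction, which we use only to recover the explicit constants of~\cite{musatov}. Section~\ref{sec:explicit} builds the polynomial-time disperser, and Section~\ref{sec:muchnik} deduces the theorems.

\section{Basic definitions}\label{sec:def}

\subsection{Dispersers}

Logarithms are binary. The \emph{density} of a set $T\subseteq\cube{k}$ is $|T|/2^k$.

\begin{definition}
Let $\Gamma$ assign to each $x\in\cube{n}$ a nonempty list $\Gamma(x)$ of words of length $k$. A set $T\subseteq\cube{k}$ \emph{traps} $x$ under $\Gamma$ if it contains every word of $\Gamma(x)$. We call $\Gamma$ an \emph{$(n,k,\rho)$-disperser} if every set of density less than $\rho$ traps at most $2^k$ words.
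\end{definition}

The property gets stronger as $\rho$ grows. Muchnik's theorem needs $\rho=1/2$.

\subsection{Finite fields}

By a theorem of Shoup~\cite{shoup}, the field with $2^\ell$ elements, together with an irreducible polynomial of degree $n$ over it, can be constructed deterministically in time $\poly(\ell,n)$. We fix these choices and identify field elements with $\ell$-bit words.

\section{Existence of dispersers by the probabilistic method}\label{sec:random}

\begin{lemma}[cf.~\cite{muchnik,bmvz}]\label{lem:random}
For $0\le k\le n$ there is an $(n,k,1/2)$-disperser with lists of length $n+1$.
\end{lemma}

\begin{proof}
Choose all entries uniformly and independently. A given set of density less than $1/2$ traps $2^k+1$ given words with probability at most $2^{-(n+1)(2^k+1)}$. There are at most $2^{2^k}\cdot2^{n(2^k+1)}$ choices of the set and the words. So the failure probability is at most $1/2$.
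\end{proof}

\section{A polynomial-time disperser}\label{sec:explicit}

In both lemmas of this section, $\F$ is the field with $q=2^\ell$ elements and $m\ge2$.

\subsection{The Guruswami--Umans--Vadhan curves}

Let $n,h\ge2$ be integers, and let $E\in\F[Y]$ be irreducible of degree $n$. Read $x\in\cube{n}$ as a polynomial in $\F[Y]$ of degree less than $n$. Put $x_i=x^{h^{i-1}}\bmod E$, and for $y\in\F$ define the point
\[
P(x,y)=\bigl(y,\,x_1(y),\dots,x_{m-1}(y)\bigr)\in\F^m .
\]
Repeated squaring computes it in time $\poly(n,m,\ell,\log h)$.

\begin{lemma}[\cite{guv}]\label{lem:curves}
Let $H\subseteq\F^m$ and $|H|<h^m$. At most $|H|/h$ words $x$ satisfy $P(x,y)\in H$ for $nmh$ or more values of $y$.
\end{lemma}

\begin{proof}
Let $J=\lfloor|H|/h\rfloor<h^{m-1}$. For $0\le j\le J$ write $j=\sum_{i=1}^{m-1}j_ih^{i-1}$ in base $h$. Consider the polynomials
\[
Q=\sum_{j=0}^{J}Q_j(Y)\,Z_1^{j_1}\cdots Z_{m-1}^{j_{m-1}},\qquad \deg Q_j<h .
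\]
They have $h(J+1)>|H|$ free coefficients, so some nonzero $Q$ vanishes on $H$. Since $E$ has no roots in $\F$, we may divide $Q$ by a power of $E$ and assume that some $Q_j$ is not divisible by $E$.

Let $x$ be a word as in the statement. The polynomial $Q(Y,x_1(Y),\dots,x_{m-1}(Y))$ has degree less than $nmh$ and at least $nmh$ roots, so it is zero. Reducing modulo $E$ gives $\sum_jQ_jx^j=0$ in the field $\F[Y]/(E)$. Thus $x$ is a root of one fixed nonzero polynomial of degree at most $J$ over that field. Distinct words are distinct elements of the field, so there are at most $J$ such words.
\end{proof}

\subsection{Lines through a point}

Let $s\ge\ell$. For $a\in\cube{s}$ let $\alpha\in\F$ be given by the first $\ell$ bits of $a$. For $z=(z_0,\dots,z_{m-1})\in\F^m$ put
\[
L(z,a)=\bigl(a,\;z_1-\alpha z_0,\;\dots,\;z_{m-1}-\alpha^{m-1}z_0\bigr)\in\cube{s+(m-1)\ell}.
\]
This word records $a$ and the line through $z$ in the direction $v_a=(1,\alpha,\dots,\alpha^{m-1})$.

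\begin{lemma}\label{lem:lines}
Let $T\subseteq\cube{s+(m-1)\ell}$ have density $\tau$, and let $\eps>0$. At most $mq^{m-1}/\eps^2$ points $z$ satisfy $\Pr_a[L(z,a)\in T]\ge\tau+\eps$.
\end{lemma}

\begin{proof}
Let $f_a(z)$ be the indicator of $L(z,a)\in T$, and let $f=\E_af_a$. The word $L(z,a)$ is uniform when $z$ and $a$ are, so $f$ has mean $\tau$.

Fix a nontrivial additive character $\chi\colon\F\to\{\pm1\}$, and write $\hat g(\xi)=\E_z\,g(z)\chi(\xi\cdot z)$ for $\xi\in\F^m$. The function $f_a$ is constant on lines in the direction $v_a$, so $\hat f_a(\xi)=0$ unless $\xi\cdot v_a=0$. For $\xi\ne0$ the product $\xi\cdot v_a$ is a nonzero polynomial in $\alpha$ of degree less than $m$, so it vanishes with probability less than $m/q$. By the Cauchy--Schwarz inequality, $\hat f(\xi)^2\le\frac mq\,\E_a\hat f_a(\xi)^2$. Parseval's identity now gives
\[
\Var f=\sum_{\xi\ne0}\hat f(\xi)^2\le\frac mq\,\E_a\E_zf_a(z)^2\le\frac mq ,
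\]
and Chebyshev's inequality finishes the proof.
\end{proof}

\subsection{Building the disperser}

\begin{theorem}\label{th:disperser}
For all $n\ge2$ and $0\le k\le n$ there is an $(n,k,\frac12+\frac1n)$-disperser $\Gamma_{n,k}$ such that the whole list $\Gamma_{n,k}(x)$ is computable from $x$ and $k$ in time $\poly(n)$.
\end{theorem}

\begin{proof}
Put $\ell=\lceil n^{2/3}\rceil$ and $b=\lceil9\log n\rceil$. For all $n$ above some absolute constant,
\begin{equation}\label{eq:large}
b\le\ell,\qquad 8\ell\le n^{3/4}\le n/3,\qquad (4n^{1/3}+3)\log n<\ell .
\end{equation}
For the finitely many remaining $n$, let every list be all of $\cube{k}$; then no proper subset traps anything. For larger $n$ we use induction.

\medskip\noindent\emph{Step 1: short outputs.}
For each $d<3\ell$ we construct lists $\Delta_d(x)$ of $d$-bit words, for $x\in\cube{n}$, such that
\begin{equation}\label{eq:short}
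\text{every set of density less than $\tfrac12+\tfrac3n$ traps at most $2^d/n^9$ words under $\Delta_d$.}
\end{equation}
Take the curves $P$ with $h=2^b$ and $m=\lceil3\ell/b\rceil$, over the field with $h^2$ elements. Their points are words of length $n'=2bm$, and $6\ell\le n'\le8\ell\le n/3$. Define
\[
\Delta_d(x)=\bigcup_y\Gamma_{n',d}\bigl(P(x,y)\bigr).
\]
Let $U\subseteq\cube{d}$ have density less than $\frac12+\frac3n\le\frac12+\frac1{n'}$. Let $H$ be the set of points that $U$ traps under $\Gamma_{n',d}$. By induction, $|H|\le2^d<h^m$. If $U$ traps $x$ under $\Delta_d$, then $P(x,y)\in H$ for all $h^2\ge nmh$ values of $y$. By Lemma~\ref{lem:curves} there are at most $2^d/h\le2^d/n^9$ such $x$. This proves~\eqref{eq:short}.

If $k<3\ell$, we take $\Gamma_{n,k}=\Delta_k$. From now on $k\ge3\ell$.

\medskip\noindent\emph{Step 2: long outputs from a seed.}
Now take the curves $P$ over the field with $q=2^\ell$ elements, with $m=\lfloor k/\ell\rfloor$ and $h=\lceil q/n^4\rceil$. We have $3\le m\le n^{1/3}$, so~\eqref{eq:large} gives $q>n^{4m+3}$. Therefore
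\[
nmh\le q/n\qquad\text{and}\qquad n^3q^{m-1}<h^m .
\]
Put $d=k-(m-2)\ell$, so that $2\ell\le d<3\ell$. Split a seed $w\in\cube{d}$ as $(y,a)$ with $|y|=\ell$, and define
\[
\Ext(x,w)=L\bigl(P(x,y),a\bigr)\in\cube{k}.
\]

Fix $T\subseteq\cube{k}$ of density $\tau<\frac12+\frac1n$. Let $H$ be the set of points $z$ with $\Pr_a[L(z,a)\in T]\ge\tau+\frac1n$. By Lemma~\ref{lem:lines}, $|H|\le n^3q^{m-1}<h^m$. Call $x$ \emph{exceptional} if $\Pr_y[P(x,y)\in H]\ge\frac1n$. By Lemma~\ref{lem:curves} there are at most $|H|/h\le n^7q^{m-2}$ exceptional words. Every other word $x$ satisfies
\begin{equation}\label{eq:long}
\Pr_w[\Ext(x,w)\in T]\le\tau+\tfrac2n<\tfrac12+\tfrac3n .
\end{equation}

\medskip\noindent\emph{Step 3: taking the seed from the word.}
For a word $u$ of length at most $n$, let $\bar u$ be $u$ padded with zeros to length $n$. Define
\[
\Gamma_{n,k}(x)=\bigl\{\Ext(\bar u,w)\;:\;u\text{ is a prefix of }x,\ \ w\in\Delta_d(x)\bigr\},
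\]
where the prefixes have lengths $0,\dots,n$. Let $S$ be the set of words that $T$ traps under $\Gamma_{n,k}$. We must show that $|S|\le2^k$.

Put $W=2^d/n^9\ge1$, and call $u$ \emph{rich} if it is a prefix of more than $W$ words of $S$. Every word of $S$ with prefix $u$ is trapped under $\Delta_d$ by the set $\{w:\Ext(\bar u,w)\in T\}$. So by~\eqref{eq:short} and~\eqref{eq:long}, $u$ can be rich only if $\bar u$ is exceptional. Hence there are at most $N=(n+1)n^7q^{m-2}$ rich words.

No word of length $n$ is rich, so each $x\in S$ has a shortest prefix that is not rich. This prefix is either empty or a rich word followed by one bit. There are at most $2N+1\le3N$ such prefixes, and each accounts for at most $W$ words of $S$. Thus
\[
|S|\le3NW=\frac{3(n+1)}{n^2}\,q^{m-2}2^d\le2^k .
\]

\medskip\noindent\emph{Running time.}
Let $t(n)$ be the maximal time needed to print a list, with repetitions, on inputs of length at most $n$. It also bounds the length of the list. We make $2^{2b}=\poly(n)$ recursive calls on inputs of length $n'\le n^{3/4}$, and spend $\poly(n)$ time on each call and on each word returned. So $t(n)\le n^c\,t(\lfloor n^{3/4}\rfloor)$ for a constant $c$ and all large $n$. Since $1+\frac34+(\frac34)^2+\dots=4$, we get $t(n)=O(n^{4c})$.
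\end{proof}

\section{Muchnik's theorem}\label{sec:muchnik}

\subsection{Proof of Muchnik's theorem using dispersers}

If $|A|\le1$, the empty word serves as $X$ in all three theorems. So we may assume $|A|=n\ge2$.

\begin{lemma}\label{lem:coding}
Let $\Gamma_{n,i}$, for $0\le i\le n$, be a computable family of $(n,i,1/2)$-dispersers. Suppose that the lists have length at most $D=D(n)$, where $D$ is computable and nondecreasing. If $|A|=n$ and $K(A|B)\le n$, then there are $i\le K(A|B)$ and $X\in\Gamma_{n,i}(A)$ such that $K(X|A)$ and $K(A|B,X)$ are both at most $\log(nD)+O(1)$.
\end{lemma}

\begin{proof}
For $i=n,n-1,\dots,0$ define $S_i\subseteq\cube{n}$ and $T_i\subseteq\cube{i}$ as follows.
\begin{itemize}
\item $S_i$ consists of the words $x$ with $K(x|B)\le i$ and, if $i<n$, the words that $T_{i+1}$ traps under $\Gamma_{n,i+1}$.
\item $T_i$ consists of the words that occur in $\Gamma_{n,i}(x)$ for more than $8D$ words $x\in S_i$.
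\end{itemize}
By downward induction, $|S_i|\le2^{i+2}$ and $T_i$ has density less than $1/2$. Indeed, each of the two parts of $S_i$ has at most $2^{i+1}$ elements, and then $|T_i|<2^{i+2}D/(8D)=2^{i-1}$. Given $n$ and $B$, all these sets can be enumerated, since membership in each is witnessed by halting programs or by finitely many members of the preceding set.

Take the least $i$ with $A\in S_i$; then $i\le K(A|B)$. The set $T_i$ does not trap $A$. For $i>0$ this holds because $A\notin S_{i-1}$, and for $i=0$ because $T_0$ is empty. Choose $X\in\Gamma_{n,i}(A)\setminus T_i$.

Given $A$, the word $X$ is specified by $i$ and a position in the list, which is one of at most $(n+1)D$ possibilities. Given $B$, $X$ and $n$, we know $i=|X|$ and can enumerate the words $x\in S_i$ with $X\in\Gamma_{n,i}(x)$. There are at most $8D$ of them, and $A$ is one. So $A$ is specified by a pair $(n,j)$ with $1\le j\le8D(n)$. In the lexicographic order of all such pairs, its number is at most $8nD(n)$.
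\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The algorithm prints $A$ and the lists $\Gamma_{n,0}(A),\dots,\Gamma_{n,n}(A)$ of Theorem~\ref{th:disperser}. If $K(A|B)>n$, take $X=A$. Otherwise apply Lemma~\ref{lem:coding} with $D=\poly(n)$.
\end{proof}

Musatov also states his theorem in a conditional form with explicit constants and no time bound~\cite[Theorem~8.5]{musatov}. If a suitable extractor with seed length $d$ exists, then both complexities are at most $d+2\log n+O(1)$. To obtain this form, apply Lemma~\ref{lem:coding} to the dispersers of Lemma~\ref{lem:random}, found by exhaustive search. Both complexities are then at most $2\log n+O(1)$, with no hypothesis on extractors.

\subsection{Muchnik's theorem for space-bounded complexity}

\begin{proof}[Proof of Theorem~\ref{th:space}]
If $k>|A|$, take $X=A$. Otherwise repeat the proof of Lemma~\ref{lem:coding} for words of length $|A|$. Use the dispersers of Theorem~\ref{th:disperser}, and the condition $C^{\infty,p(n)}(x|B)\le i$ in place of $K(x|B)\le i$. The counting and the sender's algorithm do not change.

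The new condition is decidable in polynomial space: run each program of length at most $i$ in space $p(n)$, with a step counter to detect loops. Membership in $S_i$ is therefore decidable by a polynomial-space search that makes calls to membership in $S_{i+1}$. The recursion has depth at most $n+1$, so the total space is polynomial. The receiver scans the words $x\in S_i$ with $X\in\Gamma_{|A|,i}(x)$ in lexicographic order. The advice consists of $|A|$, $p(n)$ and the position of $A$ in this scan, which take $O(\log n)$ bits.
\end{proof}

\subsection{Questions for further study}

We chose the parameters for ease of checking, and our lists are far longer than the $n^{6+\eps}$ of~\cite{zimand}. It would be interesting to know how small an exponent this kind of recursion can give.

The paper~\cite{musatov} also has a variant with several conditions and a variant with Arthur--Merlin decoding. We have not reproved these. The proof of the first needs most hash values of $A$ to be good, whereas a disperser guarantees only one. Is there an equally short construction, with polynomial-size lists, in which most hash values are good?

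\end{document}
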